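\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}

\begin{document}
\begin{center}
{\LARGE Bounded Solutions of Difference Equations for Closed\\[1mm]
Loop Quantum Cosmology with Matter Fields}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
With massive scalar fields, the difference equation of closed isotropic
loop quantum cosmology has unbounded, non-commuting operators as
coefficients, and there is no volume beyond which all matter states are
classically forbidden. The continued fraction for initial values of bounded
solutions, given by Bojowald and Rej for models without matter field, is
shown to converge nevertheless, in operator norm. Each initial value
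belongs to exactly one decaying solution, and all other solutions grow.
Decay and growth are faster than any power for non-negative confining
potentials with non-degenerate zeros, and at least exponential for one
field with a polynomial potential having a single zero. This holds outside
a parameter set of Hausdorff dimension zero, and it fails on a dense
$G_\delta$ set. Equations of higher order are included.
\end{abstract}

\section{Introduction}

Loop quantum cosmology replaces the Wheeler--DeWitt equation by a
recurrence in a volume label. For a universe which recollapses classically,
one would like the wave function to fall off at large volume. A recurrence
started at small volume, however, usually picks up a growing contribution
\cite{GU}. One therefore needs to know which initial values give bounded
solutions, and how the remaining solutions behave.

Bojowald and Rej \cite{BR} studied these questions for matter described by
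a given function of the volume. In the closed model with dust or radiation
they found exponential growth of generic solutions, and a continued
fraction for the initial values of the bounded one. They left open the case
of matter degrees of freedom, where the continued fraction has operator
entries, and that of higher order equations. We treat both for the closed
model with massive, self-interacting scalar fields. No separation of
variables or Born--Oppenheimer approximation is assumed.

Both conclusions of \cite{BR} extend to this setting (Theorems
\ref{theo:init}, \ref{theo:growth} and \ref{theo:exp}), but the mechanism is
different. Large volume is no longer forbidden. It is merely hard to reach,
because the total rest mass of the matter quanta is conserved to all orders
in the inverse volume. This also brings small divisors into the problem.
They exclude a set of parameters which has dimension zero but cannot be
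dispensed with (Theorem \ref{theo:res}).

\section{The closed model with matter fields}
\label{sec:model}

The wave function of the closed model obeys \cite{BV,BR}
\begin{multline}\label{lqc}
(V_{\mu+5}-V_{\mu+3})e^{i}\psi_{\mu+4}
-(2+\gamma^2)(V_{\mu+1}-V_{\mu-1})\psi_\mu\\
+(V_{\mu-3}-V_{\mu-5})e^{-i}\psi_{\mu-4}
=-c_0\hat H_{\rm matter}(\mu)\psi_\mu ,
\end{multline}
where $V_\mu\propto|\mu|^{3/2}$, $\gamma$ is the Barbero--Immirzi parameter
and $c_0>0$. For $d$ scalar fields, $\psi_\mu\in\cH:=L^2(\mathbb R^d)$ and
$\hat H_{\rm matter}=-\frac12(V^{-1})_\mu\Delta_\phi+V_\mu U(\phi)$. The
inverse volume eigenvalue $(V^{-1})_\mu$ is positive for $\mu>0$. At large
$\mu$ it is $\mu^{-3/2}$ times a convergent series in $1/\mu$ with non-zero
constant term.

On a lattice $\mu=\delta+4n$ with $0\le\delta<4$ we put
$s_n=e^{i\mu/4}(V_{\mu+1}-V_{\mu-1})\psi_\mu$. Without approximation,
(\ref{lqc}) becomes
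\begin{equation}\label{main}
(Hs)_n:=(Ds)_n+\lambda w_ns_n-A_ns_n=0\quad(n\ge1),\qquad
A_n=-\tfrac12\alpha_n\Delta_\phi+\beta_nU(\phi).
\end{equation}
Here $D=2-T-T^{-1}$ with $(Ts)_n=s_{n+1}$, and $\lambda=\gamma^2$, $w_n=1$,
$\alpha_n\asymp n^{-2}$, $\beta_n\asymp n$. The symbol $\asymp$ means that
the ratio lies between positive constants. Since $s$ and $\psi$ differ by a
factor of size $n^{1/2}$, our growth and decay statements apply to both.

We study (\ref{main}) for $\lambda>0$ under the following, more general
assumptions.
\begin{itemize}
\item $D=\sum_{|j|\le r}D_jT^j$ has real constant coefficients
$D_j=D_{-j}$ with $D_r\ne0$, and $D(\theta):=\sum_jD_je^{ij\theta}$ is
non-negative and vanishes at $\theta=0$.
\item $\alpha\asymp n^{-2}$, $\beta\asymp n^{2-2\sigma}$ and
$w\asymp n^{-b}$, where $0\le b<\sigma<1$. Each is a smooth function $f$ of
real $n\ge1$ with $|f^{(k)}|\le C_kn^{-k}f$ for all $k$.
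\item $U\ge0$ is smooth, tends to infinity as $|\phi|\to\infty$, and has a
positive definite Hessian at each of its zeros. These finitely many zeros
are called vacua.
\end{itemize}
Operators $D$ with $r>1$ are suggested by higher order holonomy corrections
\cite{CL}. Lattice refinement \cite{BCK} with holonomy length proportional
to $|\mu|^{-\vartheta}$ leads to the powers
$\sigma=(1+4\vartheta)/(2+2\vartheta)$ and $b=2\vartheta/(1+\vartheta)$,
which are allowed for $0\le\vartheta<1/2$.

Each $A_n$ is self-adjoint with compact resolvent. Solutions are required
to have $s_n\in{\rm dom}\,A_n$ for $n\ge1$, and we call
$\xi=(s_{1-r},\ldots,s_0)\in\cH^r$ the initial value. This is half of the
data needed to start the recurrence. Let $H_L$ be the self-adjoint
restriction of $H$ to $1\le n\le L$, all other values being set to zero. Its
inverse $G_L$, if it exists, has blocks $G_L(n,n')$ acting on $\cH$. For
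$D=2-T-T^{-1}$ and $B_n:=2+\lambda w_n-A_n$, successive elimination gives
\begin{equation}\label{cf}
G_L(1,1)=\cfrac1{B_1-\cfrac1{B_2-\cdots-\cfrac1{B_L}}}\;.
\end{equation}
If one of the inner inverses does not exist, the left hand side serves as
the definition.

\begin{defi}
Equation (\ref{main}) is non-resonant if there is a $\tau$ such that $G_L$
exists and $\|G_L\|\le L^\tau$ for all large $L$. Otherwise it is resonant.
\end{defi}

When the $B_n$ are numbers, the relation between (\ref{cf}) and minimal
solutions is Pincherle's theorem \cite{Gautschi}, and full asymptotic
expansions are available \cite{WL}. A massless field reduces to this case
by separation of variables. Recollapsing models of that kind are well
understood \cite{GU,APSV,SKL,KP}. Massive fields have mostly been treated
by adiabatic or semiclassical approximations, in Wheeler--DeWitt theory
\cite{Kiefer,HP} as well as in loop quantum cosmology \cite{FMO}.

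For non-commuting coefficients there are theorems of Pincherle type
\cite{LB}, which relate convergence to the existence of subdominant
solutions, and criteria of Pringsheim type \cite{Baumann}, which need a
dominant diagonal. The Green matrix bounds of \cite{JNS} for block Jacobi
operators need a gap in the essential spectrum. These results do not decide
our problem once $U$ has a vacuum. Then $B_n$ has eigenvalues in $(-2,2)$
for every large $n$, and we will see that every $\lambda>0$ lies in the
essential spectrum.

We combine several established methods instead. An adiabatic invariant to
all orders \cite{Kruskal} is constructed by a quantum Birkhoff normal form
(see \cite{CV}). The use of weak couplings together with the exclusion of
resonant parameters follows localization theory \cite{FS,Howland,KMP}, and
exponential weights are used as in \cite{CT}. The category argument for
resonances is modelled on \cite{Gordon,DMS}.

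Throughout, norms of sequences are $\ell^2$ norms, $c$ and $C$ are positive
constants which may change from line to line, and $O(M^{-\infty})$ means
$O(M^{-N})$ for every $N$.

\section{A single vacuum}
\label{sec:single}

The main estimate is first derived for a potential which is close to
$U_2=\frac12\sum_im_i^2\phi_i^2$, with arbitrary masses $m_i>0$, in the
sense that
\begin{equation}\label{close}
U-U_2\in C_c^\infty,\qquad U-U_2=O(|\phi|^3),\qquad
\tfrac12U_2\le U\le2U_2 .
\end{equation}

\subsection{Oscillator variables}
\label{sec:osc}

Let $\omega_n=(\alpha_n\beta_n)^{1/2}\asymp n^{-\sigma}$ and
$\ell_n=(\alpha_n/\beta_n)^{1/4}$. At each site we make the unitary
substitution $\phi=\ell_nx$, which gives
\begin{equation}\label{osc}
A_n=\omega_nK+\beta_n(U-U_2)(\ell_nx),\qquad
D=\sum_jD_je^{\kappa_j(n)Q}T^j .
\end{equation}
Here $T$ is the shift in the new variables,
$\kappa_j(n)=\log(\ell_n/\ell_{n+j})=O(1/n)$, and
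\[
K=-\tfrac12\Delta_x+U_2(x)=\sum_im_i(a_i^\dagger a_i+\tfrac12),\qquad
Q=x\cdot\nabla_x+\tfrac d2=\tfrac12\sum_i(a_i^2-a_i^{\dagger2}).
\]
The operator $K$ is the total rest mass, $Q$ is skew-adjoint, and
$\frac12\omega_nK\le A_n\le2\omega_nK$.

We will separate states with $K\le M$ from those with $K\ge2M$, for a large
parameter $M$. Fix $1<\nu_-<1/\sigma$ and $\nu_+>1/(\sigma-b)$, and put
$n_\pm=M^{\nu_\pm}$. Then
\begin{equation}\label{ends}
M\omega(n_-)\to\infty,\qquad M\omega(n_+)/w(n_+)\to0 .
\end{equation}
A universe of mass $M$ thus bounces and recollapses between $n_-$ and
$n_+$. All operators in this section act on sites within a bounded distance
of $[n_-,n_+]$, where
\begin{equation}\label{small}
\frac Mn,\quad\frac1{n\omega_n},\quad\ell_nM^{1/2}\quad\mbox{are }O(h),
\qquad h:=M^{-\min\{\nu_--1,\,(1-\sigma)/2\}} .
\end{equation}

Let $\cA$ be the algebra of finite sums of terms $f(n)p(z,z^\dagger)T^j$,
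where $p$ is a monomial in $z_i=M^{-1/2}a_i$ and $z_i^\dagger$. The
monomials and shifts that occur do not depend on $M$. The functions $f$ may
do so, subject to $|f^{(k)}|\le C_kn^{-k}$ uniformly in $M$. In particular,
the quantities in (\ref{small}) lie in $h\cA$.

Given $N\ge2$, we expand the exponentials in (\ref{osc}) to order $N-1$ and
the potential to degree $N+1$. The resulting terms satisfy
\[
(\kappa_jQ)^k\in(M/n)^k\cA\subset h^k\omega M\cA,\qquad
\beta\ell^kx_{i_1}\cdots x_{i_k}\in\omega M(\ell M^{1/2})^{k-2}\cA .
\]
With $\bar D=\sum_jD_jT^j$ we therefore have
\begin{equation}\label{exp}
H=H_0+W+W_{\rm rem},\qquad H_0=\bar D+\lambda w-\omega K,\qquad
W\in h\omega M\cA .
\end{equation}
The Taylor remainder of $e^{\kappa Q}u$ has norm at most
$|\kappa|^N\|Q^Nu\|$, and that of $U$ is bounded by $C|\phi|^{N+2}$. The
same holds for the adjoints. So for any fixed $C$,
\begin{equation}\label{rem}
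W_{\rm rem}\one_{K\le CM}\quad\mbox{and}\quad\one_{K\le CM}W_{\rm rem}
\quad\mbox{are }O(h^N\omega_nM)\mbox{ at site }n .
\end{equation}

\subsection{Adiabatic invariant}
\label{sec:inv}

Fix a smooth function with values in $[0,1]$ which is one on $(-\infty,1]$
and zero on $[2,\infty)$, and let $F$ be this function of $K/M$. Let $\cB$
consist of finite sums of terms $Yg(K/M)$ with $Y\in\cA$, where $g$ is
supported within $O(1/M)$ of $[1,2]$, and $g$ and each of its derivatives
are bounded uniformly in $M$. Elements of $\cB$ are uniformly bounded. From
\begin{gather}
[z_i,z_i^\dagger]=M^{-1},\qquad[T^j,f(n)]=(f(n+j)-f(n))T^j,\nonumber\\
[z_i,g(K/M)]=z_i\bigl(g(K/M)-g((K-m_i)/M)\bigr)\label{comm}
\end{gather}
and the adjoint of the last relation we obtain
\begin{equation}\label{rules}
[\cA,\cA]\subset M^{-1}\cA,\qquad[\cA,\omega\cA]\subset M^{-1}\omega\cA,
\qquad[\cA,\mathbb CF+\cB]\subset M^{-1}\cB .
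\end{equation}
A commutator with $\bar D$, $w$ or $\omega$ gains a factor $1/n$ instead of
$1/M$.

We now prove the following claim by downward induction on $k\ge1$. Let
$H'=H_0+Z+Y$, where $Z\in h\omega M\cA$ commutes with $K$ and
$Y\in h^k\omega M\cA$. Then there is an $X\in F+\cB$ with
$[H',X]\in h^N\cB$.

For $k\ge N$ we can take $X=F$. For $k<N$ we sort the monomials of $Y$ into
$Y=\omega\sum_\nu Y_\nu$ with $[K,Y_\nu]=\nu Y_\nu$, and put
\[
S=-\sum_{\nu\ne0}Y_\nu/\nu\in h^kM\cA .
\]
Only finitely many numbers $\nu$ occur and they do not depend on $M$, so no
condition on the mass ratios is needed. We have
$\omega[K,S]=\omega Y_0-Y$. By (\ref{small}) and (\ref{rules}), the terms
$[S,\bar D+\lambda w]$, $[S,\omega]K$, $[S,Z+Y]$ and ${\rm ad}_S^jH'$ for
$j\ge2$ all lie in $h^{k+1}\omega M\cA$. With
$\mathcal E_\pm=\sum_{j<N}(\pm{\rm ad}_S)^j/j!$ this gives
\[
H'':=\mathcal E_+H'\in H_0+(Z+\omega Y_0)+h^{k+1}\omega M\cA .
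\]
The induction hypothesis provides an $X''$ for $H''$, and we set
$X=\mathcal E_-X''$. Each application of ${\rm ad}_S$ gains a factor $h$,
both on $M\cA$, which contains $H'$, and on $\mathbb CF+\cB$. Hence
$\mathcal E_-H''-H'\in h^NM\cA$, and by the Leibniz rule
\[
[H',X]\equiv[\mathcal E_-H'',\mathcal E_-X'']\equiv\mathcal E_-[H'',X'']
\equiv0\pmod{h^N\cB}.
\]
This proves the claim. Applying it to $H_0+W$ and using (\ref{rem}), we find
for each $N$ a uniformly bounded operator $X$ of finite range in $n$ with
\begin{equation}\label{X}
[H,X]=O(Mh^N),\qquad X=X\one_{K\le3M},\qquad
X-1=(X-1)\one_{K\ge M/2}.
\end{equation}

\subsection{Forbidden regions}

We call $u$ an approximate solution if it is defined on the sites within
distance $r$ of $[n_-,n_+]$, has values in ${\rm dom}\,K$ and norm at most
one, and $Hu=O(M^{-\infty})$ on $[n_-,n_+]$. We will show that then
\begin{equation}\label{forb}
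\begin{aligned}
\one_{K\ge M/2}\,u&=O(M^{-\infty})&&\mbox{on }[2n_-,4n_-],\\
\one_{K\le3M}\,u&=O(M^{-\infty})&&\mbox{on }[n_+/4,n_+/2].
\end{aligned}
\end{equation}

We use cutoffs $\Theta=f(n/\bar n)g(K/M)$ with smooth $0\le f,g\le1$. In the
first case $\bar n=n_-$, $f$ is supported in $(1,5)$, and $g$ is supported
in $(1/4,\infty)$ and equals one on $[1/2,\infty)$. In the second case
$\bar n=n_+$, $f$ is supported in $(1/5,1)$, and $g$ is supported in
$(-\infty,4)$ and equals one on $(-\infty,3]$. Let
$\bar\omega=\omega(\bar n)$.

By (\ref{ends}), $A_n\ge\omega_nM/8$ dominates $D+\lambda w$ on the range
of $\Theta$ in the first case. In the second case $D+\lambda w\ge\lambda w$
dominates $A_n\le8\omega_nM$. So in both cases
\begin{equation}\label{ell}
|\langle\Theta u,H\Theta u\rangle|\ge c\,\bar\omega M\|\Theta u\|^2 .
\end{equation}

Let $\tilde\Theta$ be a cutoff of the same kind whose factors equal one
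near the supports of $f$ and $g$. In $[H,\Theta]=[D,f]g+f[H,g]$ the first
term is $O(1/\bar n)$. Since $g$ or $1-g$ vanishes for $K\ge4M$, the second
term is $f[W,g]+O(h^N\bar\omega M)$ by (\ref{rem}), and
$f[W,g]=O(\bar\omega)$ by (\ref{comm}). For large $M$, both $[D,f]g$ and
$f[W,g]$ are unchanged by a factor $\tilde\Theta$ on the right. Thus
(\ref{ell}) gives
\[
\|\Theta u\|\le C_NM^{-1}\|\tilde\Theta u\|+C_Nh^N .
\]
Iterating with $N$ nested cutoffs proves (\ref{forb}), since $N$ is
arbitrary.

\subsection{Conserved current}

The analog of the Wronskian is the current
\[
\cW_n(v,u)=\langle v,[D,\one_{[n,\infty)}]u\rangle ,
\]
which involves only sites within distance $r$ of $n$. It is independent of
$n$ where $u$ and $v$ solve (\ref{main}).

Let $u,v$ be approximate solutions, $n_0=\lfloor3n_-\rfloor$,
$n_1=\lfloor n_+/3\rfloor$ and $f=\one_{[n_0,n_1)}$. Since $[D,f]=[H,f]$,
\[
\cW_{n_0}(v,Xu)-\cW_{n_1}(v,Xu)
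=\langle Hv,fXu\rangle-\langle v,fXHu\rangle-\langle v,f[H,X]u\rangle
=O(Mh^N).
\]
By (\ref{X}) and (\ref{forb}), $Xu=u+O(M^{-\infty})$ near $n_0$, and
$Xu=O(M^{-\infty})$ near $n_1$. As $N$ is arbitrary, we have proved

\begin{prop}\label{prop:single}
If $U$ satisfies (\ref{close}) and $u,v$ are approximate solutions, then
$\cW_{n_0}(v,u)=O(M^{-\infty})$. The constants depend only on the equation
and on those in the bounds for $Hu$ and $Hv$.
\end{prop}

\section{Arbitrary potential}

We return to the variable $\phi$ and to the general assumptions of
Sec.~\ref{sec:model}.

\subsection{Splitting into vacua}

Let $u$ and $v$ have norm at most one and solve (\ref{main}) at the sites
$r<n\le L$. Choose $M$ such that $n_+=L/2$. Let $0\le\chi(\phi)\le1$ be
smooth, zero near the vacua and one outside a compact set, and let
$\tilde\chi$ be of the same kind and equal to one on the support of $\chi$.
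The localization formula
\[
\langle\chi u_n,A_n\chi u_n\rangle
={\rm Re}\langle\chi^2u_n,A_nu_n\rangle
+\tfrac12\alpha_n\|u_n\nabla\chi\|^2
\]
and equation (\ref{main}) imply
\[
\alpha_n\|\nabla(\chi u_n)\|^2+\beta_n\|\chi u_n\|^2
\le C\sum_{|j|\le r}\|\tilde\chi u_{n+j}\|^2 .
\]
Since $\beta_n$ grows like a positive power of $n$, iteration shows that
$\chi u$ and $\nabla(\chi u)$ are $O(M^{-\infty})$ on $[n_-,n_+]$.

After a translation and a rotation, $U$ agrees near each vacuum with a
potential satisfying (\ref{close}). To obtain it, one cuts off the
non-quadratic part outside a small ball. Choose disjointly supported
cutoffs $\chi_a$ in these neighborhoods, equal to one near the respective
vacuum. The commutator $[A_n,\chi_a]$ is of first order and supported away
from the vacua. Hence $\chi_au$ and $\chi_av$ are approximate solutions for
the modified potential. Since $1-\sum_a\chi_a^2$ vanishes near the vacua,
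\[
\cW_{n_0}(v,u)=\sum_a\cW_{n_0}(\chi_av,\chi_au)+O(M^{-\infty}).
\]
Proposition \ref{prop:single} now yields

\begin{prop}\label{prop:current}
For every $N$ there is a $C_N$ such that the current of any two sequences
on $1\le n\le L+r$ which solve (\ref{main}) at $r<n\le L$ satisfies
$|\cW(v,u)|\le C_NL^{-N}\|u\|\,\|v\|$.
\end{prop}

\subsection{Initial values of bounded solutions}

Assume non-resonance, and let $1\le n\le r$ and $L-r<n'\le L$. Let $u$ and
$v$ be obtained by applying $G_L$ to unit vectors $f,g\in\cH$ placed at $n$
and $n'$, respectively. They solve (\ref{main}) at the sites
$r+1,\ldots,L-r$, and their current is
\[
\langle H_Lv,\one_{[r+1,\infty)}u\rangle
-\langle v,\one_{[r+1,\infty)}H_Lu\rangle=\langle g,G_L(n',n)f\rangle .
\]
As $\|u\|,\|v\|\le L^\tau$, Prop.~\ref{prop:current} gives
\begin{equation}\label{corner}
\epsilon_L:=\max_{n\le r,\ n'>L-r}\|G_L(n',n)\|=O(L^{-\infty}).
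\end{equation}

Moving the initial value $\xi$ to the right hand side of (\ref{main})
produces a source $\xi^\sharp_n=-\sum_{j\le-n}D_js_{n+j}$ on the sites
$1,\ldots,r$. The map $\xi\mapsto\xi^\sharp$ is triangular and invertible
because $D_r\ne0$. Define $\Phi^L\xi=G_L\xi^\sharp$, extended by zero to
$n>L$. Then $H_{L+1}(\Phi^L-\Phi^{L+1})\xi$ is supported at $L+1$ and
involves only the last $r$ values of $\Phi^L\xi$. Therefore
\[
\|\Phi^{L+1}-\Phi^L\|\le C(L+1)^\tau\epsilon_L=O(L^{-\infty}).
\]
So $\Phi^L$ converges in norm to an operator
$\Phi:\cH^r\to\ell^2(\mathbb N,\cH)$, with error $O(L^{-\infty})$. Since the
$A_n$ are closed, $\Phi\xi$ solves (\ref{main}) with initial value $\xi$. The
$n$-th component $\Phi_n$ is also that of $\Phi-\Phi^{n-1}$, so it is
$O(n^{-\infty})$.

Now let $s$ be any solution with initial value $\xi$, and $y=s-\Phi\xi$.
Applying $H_L$ to the restriction of $y$ leaves only terms on the last $r$
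sites, and these involve $y_{L+1},\ldots,y_{L+r}$. As $G_L$ is self-adjoint,
\begin{equation}\label{back}
\max_{1\le j\le r}\|y_j\|\le C\epsilon_L\max_{1\le j\le r}\|y_{L+j}\| .
\end{equation}
If $s$ is polynomially bounded, the left hand side must vanish, and then
$y=0$ by the recurrence. Noting that the convergents (\ref{cf}) are compact
and self-adjoint, we arrive at

\begin{theo}[Initial values of bounded solutions.]\label{theo:init}
Let (\ref{main}) be non-resonant. Every initial value $\xi\in\cH^r$ belongs
to exactly one polynomially bounded solution. It is given by
$s_n=\Phi_n\xi$, where $\|\Phi_n\|=O(n^{-\infty})$ and
$\|\Phi-\Phi^L\|=O(L^{-\infty})$.

For $D=2-T-T^{-1}$, and in particular for (\ref{lqc}), the continued
fraction (\ref{cf}) converges in operator norm, faster than any power of
$1/L$, to a compact self-adjoint operator $R$. A solution is bounded if and
only if $s_1=Rs_0$.
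\end{theo}

\subsection{Growth of generic solutions}

There are many other solutions, since any choice of $s_{1-r},\ldots,s_r$ in
$C_c^\infty$ generates one. If $s\ne\Phi\xi$, the left hand side of
(\ref{back}) is a positive constant. With (\ref{corner}) and the decay of
$\Phi\xi$ we obtain

\begin{theo}[Generic growth.]\label{theo:growth}
Let (\ref{main}) be non-resonant. Every solution not of the form $\Phi\xi$
satisfies $L^{-N}\max_{1\le j\le r}\|s_{L+j}\|\to\infty$ as $L\to\infty$,
for every $N$.
\end{theo}

On the lattice $\delta=0$ we have $s_0=0$ because $V_1=V_{-1}$, which is the
origin of dynamical initial conditions \cite{DynIn}. In the non-resonant
case, every wave function on this lattice therefore either vanishes for
$\mu>0$ or grows faster than any power. Green and Unruh \cite{GU} observed
such a divergence numerically for a massless field and expected it for more
general matter.

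\subsection{Resonant parameters}

It remains to see how restrictive non-resonance is. Only polynomially many
eigenvalues of $H_L$ can come close to zero, and they move monotonically
with $\lambda$ and with the strength of the potential. This is used in
App.~\ref{A:dim} to show that resonance is rare.

On the other hand, (\ref{main}) with $\xi=0$ is the eigenvalue equation of
$J=w^{-1}(A-D)$ in the space with squared norm $\sum_nw_n\|s_n\|^2$.
Properties of this self-adjoint operator, derived in App.~\ref{A:dense},
show that some restriction is necessary. The two appendices prove

\begin{theo}[Size of the resonant set.]\label{theo:res}
(a) With all other data in (\ref{main}) fixed, the resonant values of
$\lambda>0$ form a set of Hausdorff dimension zero. For every fixed
$\lambda>0$, the same holds for the resonant values of $\zeta>0$ in
$U=\zeta U_0$.

(b) Let $U$ have a vacuum. Then the spectrum of $J$ contains $(0,\infty)$,
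and its spectral measure there is carried by the resonant set. For all
$\lambda$ in a dense $G_\delta$ subset of $(0,\infty)$ there is an initial
value which belongs to no polynomially bounded solution.
\end{theo}

In particular, Theorems \ref{theo:init} and \ref{theo:growth} apply to
(\ref{lqc}) with a free field for every $\gamma$ and almost every mass.

\section{Example: One field with polynomial potential}
\label{sec:poly}

For potentials such as $\frac12m^2\phi^2+g\phi^4$ with $g\ge0$, the rates are
exponential. We assume $d=1$, $w=1$, $\sigma=1/2$, and that $n^2\alpha_n$ and
$\beta_n/n$ are convergent series in $1/n$ at large $n$, as they are in
(\ref{lqc}). The potential is a polynomial whose only zero is $\phi=0$, with
$U''(0)=m^2>0$, so that $A_n\ge c\,\omega_nK$. We assume non-resonance and
use oscillator variables.

The leading part of $\omega^{-1}H$ is the difference of a gravitational
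operator and $K$. The eigenvalues of the former are much more finely spaced
than those of $K$, so long runs of them fall into gaps of the spectrum of
$K$. These runs act as barriers. At $n\asymp L$ there are of order $\sqrt L$
of them, each with length of order $\sqrt L$.

\subsection{Gravitational basis}

We identify $\ell^2(\mathbb Z)$ with functions on the circle, so that
$n=-i\partial_\theta$ and $\bar D+\lambda$ is multiplication by
$D_\lambda=D(\theta)+\lambda>0$. Let
$t(\theta)=\rho\int_0^\theta D_\lambda^{-2}$, with $\rho$ chosen such that
$t(2\pi)=2\pi$. The functions
\[
e_k=(t'/2\pi)^{1/2}e^{ikt},\qquad k\in\mathbb Z,
\]
form an orthonormal basis, and $D_\lambda nD_\lambda e_k=\rho ke_k$. For
$k>0$ we put $\Omega_k=(\rho k)^{1/2}/\omega_\infty$, where
$\omega_\infty=\lim n^{1/2}\omega_n$.

Fix $\Lambda\ge2$ with $2/\Lambda\le t'\le\Lambda/2$. For large $L$ let
$M=\sqrt L$ and $I_j=[\Lambda^{-j}L,\Lambda^jL]$. Let $\chi$ project on
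$n\in I_8$ and $\Pi$ on $k\in I_5$. Quantities of size $O(e^{-cL})$ are
called negligible. The following facts are proved in App.~\ref{A:basis}.
\begin{enumerate}
\item[(i)] The $n$-th Fourier coefficient of $e_k$ is $O(e^{-c(|n|+|k|)})$
unless $\Lambda^{-1}\le n/k\le\Lambda$.
\item[(ii)] $\|(\chi\omega^{-1}D_\lambda-\Omega)\Pi\|\le C/M$.
\item[(iii)] There is an $\varepsilon_0>0$ with the following property. Let
$\Psi(k)$ be real with Lipschitz constant at most $\varepsilon_0$, and
constant on either side of $I_5$. Let $g$ be operator valued and
holomorphic on a neighborhood of the rectangle
${\rm dist}({\rm Re}\,z,I_8)\le1$, $|{\rm Im}\,z|\le L$. Then
$\|e^\Psi\chi g(n)T^je^{-\Psi}\|\le C\sup\|g\|$ for $|j|\le r$, the
supremum being taken over the rectangle.
\end{enumerate}
Let $u$ have norm at most one and solve (\ref{main}) on $I_9$. Our aim is to
show that $u_L$ is negligible.

\subsection{Reduced equation}

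We first remove highly excited matter states. Let
$\Psi_0=\min\{\max\{K-L/2,0\},L/2\}$ and $p=\one_{K>L/2}$. Both $Q$ and $A_n$
are band matrices in the eigenbasis of $K$. Conjugation by $e^{\Psi_0}$
therefore changes $Q$ by $O(L)$, so that
$e^{\Psi_0}e^{\kappa_jQ}e^{-\Psi_0}=O(1)$. It changes $A_n$ by
$O(\beta_n\ell_n^3L^{3/2})=O(M^{1/2})$, and $pA_n(1-p)$ obeys the same
bound. Moreover, $pA_np\ge cMp$. Pairing the equation for
$\tilde u=e^{\Psi_0}u$ with $p\tilde u_n$, and using
$(1-p)\tilde u=(1-p)u$, we get
\[
\|\tilde u_n\|\le1+CM^{-1/2}\max_{|j|\le r}\|\tilde u_{n+j}\|
\qquad(n\in I_9).
\]
Starting from $\|\tilde u\|\le e^{L/2}$ and iterating $cL$ times gives
$\|\tilde u_n\|\le3$ within distance $r$ of $I_8$. On these sites,
\begin{equation}\label{high}
\one_{K>3L/4}\,u\quad\mbox{and}\quad\one_{K>L}H\one_{K\le3L/4}
\quad\mbox{are negligible.}
\end{equation}

Let $P=\one_{K\le L}$. On $\ell^2(\mathbb Z)\otimes P\cH$ we define
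$v=\chi Pu$ and
\[
\hat H=\chi\omega^{-1}PHP=:\chi(\omega^{-1}D_\lambda-K)+\hat W .
\]
From (\ref{osc}), $\|(e^{\kappa Q}-1)K^{-1}\|\le C|\kappa|$ and
$\ell_nL^{1/2}=O(M^{-1/2})$, we have $\|\hat WK^{-1}\|\le CM^{-1/2}$. By
(\ref{high}), $\hat Hv$ is negligible up to an edge term. By this we mean a
vector, or an operator, of polynomially bounded norm whose support, or
range, lies within a bounded distance in $n$ of the ends of $I_8$.

Next we make one normal form step. For $n\asymp L$ the estimates
(\ref{small})--(\ref{rules}) hold with $h=1/M$, the remainder of the
potential now being a finite sum. For $N=2$ the operator
$Y=\omega^{-1}W\in\cA$ is built from $Q$ and $x^3$, so none of its monomials
commutes with $K$. Hence there is an $S_0\in\cA$ with $[K,S_0]=-Y$, obtained
by dividing each monomial by a constant. Let $F_0$ be the cutoff $F$ with
$M$ replaced by $C_0M\ge2\max_{I_5}\Omega_k$, and put
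\[
S=\chi S_0F_0,\qquad\tilde H=e^S\hat He^{-S},\qquad\Gamma=1+K(1-F_0).
\]
Up to edge terms, (\ref{rem}) and (\ref{rules}) give
$[S,\hat H]=-\chi YF_0+O(1/M)$ and $[S,[S,\hat H]]=O(1/M)$. Here we used
$[S_0,\omega^{-1}D_\lambda]F_0=O(M/L)$.

The operator $S$ is uniformly bounded and shifts $n$ by at most $r$. So for
$|s|\le1$, $e^{sS}$ shifts $n$ by more than $cL$ only with negligible
amplitude. By (i), $\Pi e^{sS}$ then makes edge terms negligible. Taylor's
formula with integral remainder gives
$\Pi\tilde H\Pi=\Pi(\hat H-\chi YF_0)\Pi+O(1/M)$. Since
$\hat W-\chi YF_0=\hat W(1-F_0)+O(1/M)$, we conclude from (i) and (ii) that
\begin{equation}\label{red}
\Pi\tilde H\Pi=(\Omega-K+E\Gamma)\Pi,\qquad E=\Pi E\Pi,\qquad
\|E\|\le CM^{-1/2}.
\end{equation}

Both $S$ and $\hat H$ are sums of terms as in (iii), with $\sup\|g\|\le C$
and $\sup\|g\|\le CL$, respectively. For the dilations at complex $n$ this
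follows from the exponential series and $\|Q^jP\|\le(C(L+j))^j$. Thus
$\|e^\Psi\tilde He^{-\Psi}\|\le CL$ for all weights in (iii). It follows that
$\tilde H$ couples $k\in I_4$ to $k\notin I_5$ only negligibly, in either
direction, and that $\|E_{kk'}\|\le CLe^{-\varepsilon_0|k-k'|}$. Taking the
geometric mean of this bound and (\ref{red}) with exponents $1/10$ and
$9/10$ gives
\begin{equation}\label{E}
\|E_{kk'}\|\le CM^{-1/4}e^{-\varepsilon|k-k'|},\qquad
\varepsilon=\varepsilon_0/10 .
\end{equation}

Let $y=e^Sv=\sum_ke_k\otimes y_k$ and $q_k=\|\Gamma y_k\|\le CL$. The vector
$\Pi\tilde Hy=\Pi e^S\hat Hv$ is negligible. Call $k\in I_4$ forbidden if
$\Omega_k$ has distance at least $m/4$ from the spectrum of $K$. For such
$k$ we have $\|\Gamma(\Omega_k-K)^{-1}\|\le C$, and so
\begin{equation}\label{q}
q_k\le CM^{-1/4}\sum_{k'\in I_5}e^{-\varepsilon|k-k'|}q_{k'}+O(e^{-cL}).
\end{equation}

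\subsection{Exponential rates}

The eigenvalues of $K$ have spacing $m$, while
$\Omega_{k+1}-\Omega_k\asymp1/M$. Every $k\in I_3$ therefore has on either
side a forbidden interval of length at least $c_1M$, lying within distance
$C_1M$ of $k$. Fix $\delta_1=\varepsilon c_1/(16C_1)$. Let $\delta_2>0$ be
small compared with $\delta_1$ and with the exponents of all negligible
terms.

Suppose that $q_{k_0}\ge e^{-\delta_2L}$ for some $k_0\in I_2$. Let $k_*$
maximize $q_ke^{-\delta_1|k-k_0|}$ on $I_5$, and write $q_*=q_{k_*}$. Then
$k_*\in I_3$ because $q_*\le CL$, and
\begin{equation}\label{max}
q_*\ge e^{-\delta_2L},\qquad q_k\le q_*e^{\delta_1|k-k_*|}\quad(k\in I_5).
\end{equation}
Let $\Sigma_\pm$ be forbidden intervals as above on the two sides of $k_*$.
For either of them, let $d_k$ be the distance from $k$ to its complement,
and let $\hat q$ be the maximum of $q_ke^{\varepsilon d_k/2}$ on it. We
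split the sum in (\ref{q}) into the parts inside and outside the interval,
and use (\ref{max}) for the latter. For large $L$ this gives
$\hat q\le\frac12\hat q+Cq_*e^{\delta_1C_1M}$. On the middle halves of
$\Sigma_\pm$ we thus have
\begin{equation}\label{mid}
q_k\le Cq_*e^{-\varepsilon c_1M/16}.
\end{equation}

Let $y'$ be the restriction of $y$ to the $k$ between the midpoints of
$\Sigma_-$ and $\Sigma_+$. Up to negligible terms, $\tilde Hy'$ consists of
at most $CL^2$ terms $\pm E_{kk'}\Gamma y_{k'}$ in which $k$ and $k'$ are
separated by a midpoint. If $k'$ lies in a middle half, (\ref{mid}) applies.
Otherwise $|k-k'|\ge c_1M/4$, and (\ref{E}) and (\ref{max}) give the same
bound. Hence $\|\tilde Hy'\|\le q_*e^{-cM}$, whereas $\|y'\|\ge cq_*/L$.

Finally, put $u'=\chi e^{-S}y'$. By (i), $e^{-S}y'$ is negligible near and
beyond the ends of $I_8$. Also $\one_{K>3L/4}u'$ is negligible, because this
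projection commutes with $S$ and with restrictions in $k$. With
(\ref{high}) we see that $Hu'=\chi\omega e^{-S}\tilde Hy'$ up to negligible
terms. So $u'\ne0$ is supported in $I_8$ and satisfies
$\|Hu'\|\le e^{-cM}\|u'\|$. For large $L$ this contradicts the polynomial
bound on $G_{\lceil\Lambda^9L\rceil}$.

Therefore $q_k<e^{-\delta_2L}$ on $I_2$. By (i), $y$ is negligible at the
sites $n\in I_1$. Then so is $v_L=(e^{-S}y)_L$, and by (\ref{high}) so is
$u_L$.

Applied to $\Phi\xi$, this gives $\|\Phi_n\|\le Ce^{-cn}$. Since $H_L$,
acting on the restriction of $\Phi-\Phi^L$, leaves only terms with
$\Phi_{L+1},\ldots,\Phi_{L+r}$, we get $\|\Phi-\Phi^L\|\le CL^\tau e^{-cL}$.
Then $\epsilon_L$ is exponentially small, too. Inserting this in
(\ref{back}) completes the proof of

\begin{theo}[Exponential decay and growth.]\label{theo:exp}
Let (\ref{main}) be non-resonant and satisfy the assumptions of this
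section. Then there are $c,C>0$ with $\|\Phi_n\|\le Ce^{-cn}$ and
$\|\Phi-\Phi^L\|\le Ce^{-cL}$. In particular, the continued fraction for
(\ref{lqc}) converges exponentially fast. Every solution not of the form
$\Phi\xi$ satisfies $\max_{1\le j\le r}\|s_{L+j}\|\ge e^{cL}$ for all large
$L$.
\end{theo}

\section{Conclusions}

The description of bounded solutions by a continued fraction remains valid
in the closed model when matter is a system of interacting massive scalar
fields. The ratio of initial values becomes a compact operator $R$, and the
condition $s_1=Rs_0$ separates rapid decay from rapid growth. The same
alternative holds for the higher order equations considered here.

Matter fields do change the dependence on parameters. Infinitely many
matter states have their own classically allowed ranges of volume, and each
can resonate. The resulting exceptional set is small in dimension but large
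in the sense of category. Our proof does not decide whether a particular
numerical value belongs to it.

Several cases remain outside the argument. Positive curvature was needed for
the forbidden region at $n_+$, so the flat model is not covered. In the
improved dynamics of \cite{APSV} one has $\sigma=1$, where $1/(n\omega_n)$ in
(\ref{small}) does not tend to zero and the bounce is not adiabatic.
Potentials with negative values or degenerate vacua, and anisotropic
models, would also need a different invariant.

\appendix
\section*{Appendix}

\section{Dimension of the resonant set}
\label{A:dim}

Let the parameter, $\lambda$ or $\zeta$, range over a compact interval in
$(0,\infty)$, and let $E_1\le E_2\le\cdots$ be the eigenvalues of $-H_L$. We
have $-H_L\ge\bigoplus_{n\le L}(A_n-C)$, and $\beta_nU>C+1$ outside a fixed
cube. Neumann bracketing on this cube shows that $A_n$ has $O(n^d)$
eigenvalues not exceeding $C+1$. So $E_j\le1$ is possible only for
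$j=O(L^{d+1})$.

If $\lambda<\lambda'$, then
$E_j(\lambda)-E_j(\lambda')\ge cL^{-1}(\lambda'-\lambda)$ because
$w_n\ge c/L$.

Now let $\zeta<\zeta'$ and $E_j(\zeta')\le1$. A unit vector $u$ in the span
of the first $j$ eigenvectors at $\zeta'$ has
$\sum_n\alpha_n\|\nabla u_n\|^2\le C$, hence $\|\nabla u\|\le CL$. Its squared
norm on a slab $|\phi_1-a|\le\varrho$ is at most
$2\varrho\|u\|\,\|\nabla u\|$. For $\varrho=c/L$, at least half of its
squared norm therefore lies outside the slabs through the vacua, where
$U_0\ge cL^{-2}$. The min-max principle gives
$E_j(\zeta')-E_j(\zeta)\ge cL^{-2}(\zeta'-\zeta)$.

In both cases, the parameters for which $H_L$ has an eigenvalue in
$(-L^{-\tau},L^{-\tau})$ are covered by $O(L^{d+1})$ intervals of length
$O(L^{2-\tau})$. For every $\tau$, a resonant parameter is covered in this
way for infinitely many $L$. The Hausdorff dimension is thus at most
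$(d+2)/(\tau-2)$ for each $\tau>2$, which proves Theorem \ref{theo:res}(a).

\section{Density of resonances}
\label{A:dense}

\subsection{Spectrum}

The operator $J$ is symmetric on finitely supported sequences with
$u_n\in{\rm dom}\,A_n$, and its adjoint is the same expression on the
maximal domain. Carleman's argument shows that the latter is self-adjoint.
Indeed, if $Ju=\pm iu$, summation by parts gives
\[
\sum_{n<L}w_n\|u_n\|^2\le C\sum_{|j|\le r}\|u_{L+j}\|^2 .
\]
The right hand side is summable with weight $w_L$, and $\sum_Lw_L=\infty$. So
it tends to zero along a subsequence, and $u=0$.

Let $U$ have a vacuum at $\phi=0$, and let $\lambda>0$. Since
$\omega_L=o(w_L)$, the operator $-\frac12\alpha_L\Delta+\beta_LU_2$ has a
normalized eigenfunction with eigenvalue $\lambda w_L(1+o(1))$. Multiplying
it by $|\phi|^k$ gives a vector of norm $O((w_L/\beta_L)^{k/2})$, and the
same holds for its gradient with an extra factor $\alpha_L^{-1/2}$. A fixed
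cutoff around the vacuum therefore causes errors $O(L^{-\infty})$, and the
anharmonic part of the potential contributes
$O(w_L^{3/2}\beta_L^{-1/2})$. The cut off function $e$ thus satisfies
\[
\|(A_L-\lambda w_L)e\|=o(w_L),\qquad
\|\alpha_L\Delta e\|+\|\beta_LUe\|=O(w_L).
\]
Put $u_n=f((n-L)/\sqrt L)\,e$ with $0\ne f\in C_c^\infty$. On its support the
coefficients vary by relative amounts $O(L^{-1/2})$. Also
$\|Du\|\le C\|u\|/L$, since $D(\theta)=O(\theta^2)$. Hence
$\|Hu\|=o(w_L)\|u\|$, and $\lambda$ is in the spectrum of $J$.

\subsection{Spectral measure}

The vectors $\eta=w^{-1}\xi^\sharp$ are exactly those supported on
$1,\ldots,r$. If the spectral projection of $J$ for a bounded Borel set
annihilates all of them, it is zero. To see this, note that all $u$ in its
range then vanish on $1,\ldots,r$, and that the range is invariant under
$J$. If all such $u$ vanish up to $n\ge r$, then $(Ju)_{n+1-r}=0$ gives
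$u_{n+1}=0$.

Let $\mathfrak m(z)=\langle\eta,(J-z)^{-1}\eta\rangle_w$. At a non-resonant
$\lambda$ we have $\eta=(\lambda-J)\Phi\xi$. The spectral theorem and
dominated convergence give the finite, real boundary value
\begin{equation}\label{m}
\mathfrak m(\lambda+i0)=\langle\Phi\xi,(J-\lambda)\Phi\xi\rangle_w
=-\langle\Phi\xi,\xi^\sharp\rangle .
\end{equation}
A finite measure gives no weight to the set where the imaginary part of its
Borel transform tends to zero. So the spectral projection of the
non-resonant set annihilates every $\eta$, and hence vanishes.

\subsection{Initial values without bounded solution}

Let $\mathcal C_k$ be the set of $\lambda>0$ for which every $\xi$ with
$\|\xi\|\le1$ belongs to a solution with $\|s_n\|\le kn^k$ for all $n\ge1$.
It is closed, since one can take weak limits site by site and the graph of
$A_n$ is weakly closed.

For fixed $\lambda$, the initial values which admit such a solution form a
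closed, convex and symmetric set. If every $\xi$ belongs to a polynomially
bounded solution, Baire's theorem shows that one of these sets contains a
ball around zero. By rescaling, $\lambda\in\bigcup_k\mathcal C_k$.

Suppose that $\mathcal C_k$ contains a bounded open interval $I$. By
Theorems \ref{theo:init} and \ref{theo:res}(a), the solution in question is
$\Phi\xi$ for almost every $\lambda\in I$. Then (\ref{m}) is real and bounded
in modulus by some $C$, almost everywhere on $I$. The bounded harmonic
function $\arg(\mathfrak m+C+1)$ on the upper half plane thus has boundary
value zero almost everywhere on $I$. By the Poisson formula and Schwarz
reflection, $\log(\mathfrak m+C+1)$ continues analytically through $I$ with
real values, and so does $\mathfrak m$.

The spectral projection of $I$ therefore annihilates every $\eta$ and
vanishes, although $I$ lies in the spectrum. This contradiction shows that
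each $\mathcal C_k$ is nowhere dense, and completes the proof of Theorem
\ref{theo:res}(b).

\section{Properties of the gravitational basis}
\label{A:basis}

(i) The coefficient is an integral of the analytic periodic function
$(t')^{1/2}e^{i(kt-n\theta)}$. Outside the stated range, $kt'-n$ has
constant sign and modulus at least $c(|n|+|k|)$. A small, fixed shift of the
contour in the appropriate imaginary direction gives the bound.

(ii) We use the composition rule and the coordinate invariance of
pseudodifferential operators \cite[Sec.~18.1]{Hor}. With $+$ denoting the
positive part, $n_+^{1/2}D_\lambda$ and $(\rho k)_+^{1/2}$ are classical
operators of order $1/2$ on the circle. They have the same principal symbol
because $t'=\rho D_\lambda^{-2}$. Their difference has order $-1/2$, so it is
$O(1/M)$ on the range of $\Pi$. In addition,
$\chi(\omega^{-1}-n^{1/2}/\omega_\infty)=O(1/M)$, and
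$(1-\chi)n_+^{1/2}D_\lambda\Pi$ is negligible by (i).

(iii) Multiplication by an analytic periodic function has matrix elements
$O(e^{-c|k-k'|})$ in the basis $e_k$. This bounds $e^\Psi T^je^{-\Psi}$ for
small $\varepsilon_0$. As $n=\frac12(t'k+kt')$, it also gives
$|n_{kk'}|\le C(|k|+|k'|)e^{-c|k-k'|}$.

The matrix elements of $\Xi=e^\Psi ne^{-\Psi}-n$ vanish if $k$ and $k'$ lie on
the same side outside $I_5$. Otherwise they are bounded by
$C\varepsilon_0Le^{-c|k-k'|/2}$. Hence $\|\Xi\|\le C\varepsilon_0L$, and
$\Xi-\Pi'\Xi\Pi'$ is negligible if $\Pi'$ projects on $k\in I_6$.

Take the rectangular contour with $|{\rm Im}\,z|\le L$ which encloses exactly
the integers in $I_8$ and crosses the real axis at half-integers. On it,
$R_z=(z-n)^{-1}$ satisfies $\|R_z\|\le2$, and
$\|\Pi'R_z\|+\|R_z\Pi'\|\le C/L$ by (i). For small $\varepsilon_0$ we then
have $\|\Xi R_z\|\le1/2$, and
\[
e^\Psi R_ze^{-\Psi}-R_z=R_z\Xi R_z(1-\Xi R_z)^{-1}=O(1/L).
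\]
The contour has length $O(L)$, so the claim follows from
$\chi g(n)=(2\pi i)^{-1}\oint R_z\otimes g(z)\,dz$.

\end{document}
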